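\documentclass[a4paper]{amsart}
\usepackage{enumerate,amssymb,amsmath,hyperref}

\newtheorem*{mainproblem}{Problem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{definition*}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\rmap}{\longrightarrow}
\newcommand{\lmap}{\longleftarrow}

\begin{document}
\title[Dual pairs and minimal realizations]{On the existence of dual pairs and minimal realizations in Dirac geometry}
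\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frejlich and M\u{a}rcu\c{t} proved that every Dirac manifold forms a dual pair with itself. We show that two Dirac manifolds of dimension at least $2k+2$ form a dual pair with $k$-connected fibres exactly when they become gauge equivalent after pullback along submersions with $k$-connected fibres. No integrability is assumed, and the dual pair is Hausdorff. The dimension bound is optimal for $k=0$, and its coefficient $2$ cannot be lowered below $8/5$. The same method gives realizations of minimal dimension: a connected Poisson manifold of dimension $n$ and minimal rank $r\neq n-1$ has a symplectic realization of dimension $2n-r$ whose fibres are connected.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{dual pair} between Dirac manifolds $(M_0,L_0)$ and $(M_1,L_1)$ is a diagram of surjective, forward Dirac submersions
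\begin{equation}\label{eq:pair}
(M_0,L_0)\stackrel{\bs}{\lmap}(\Sigma,\Gr(\omega))\stackrel{\bt}{\rmap}(M_1,-L_1),
\end{equation}
in which $\omega$ is closed, $\dim\Sigma=\dim M_0+\dim M_1$, and the bundles $V=\ker\bs_*$ and $W=\ker\bt_*$ satisfy $\omega(V,W)=0$ and $V\cap\ker\omega\cap W=0$. The notion is due to Weinstein \cite{We} in Poisson geometry, and to Frejlich and M\u{a}rcu\c{t} \cite{FM} in Dirac geometry. A single leg of this kind, that is, a surjective, forward Dirac submersion from the graph of a closed two-form, will be called a \emph{realization}.

The main theorem of \cite{FM} says that every Dirac manifold $M$ forms a dual pair with itself. It extends the construction of symplectic realizations in \cite{CM}, and similar formulas are known for several other structures \cite{BX,CMS,ST}. These constructions take place near the zero section of a vector bundle of rank at least $\dim M$, and they relate $M$ only to itself. This leaves the following:

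\begin{mainproblem}
Decide when two Dirac manifolds form a dual pair with connected, or more highly connected, fibres. For a single Dirac manifold, find the least dimension of a realization with connected fibres.
\end{mainproblem}

The condition on the fibres is what makes these questions global, since without it one can take disjoint unions of local solutions. Connected fibres give the correspondence between the leaves of the two legs \cite{We}, and simply connected fibres enter the definition of Morita equivalence \cite{Xu}.

The first question is answered in terms of a notion which involves no condition on $\dim Q$ or on the rank of $\omega$:

\begin{definition*}
A {\bf gauge correspondence} between $(M_0,L_0)$ and $(M_1,L_1)$ consists of a possibly non-Hausdorff manifold $Q$, surjective submersions $\bs:Q\to M_0$ and $\bt:Q\to M_1$, and a closed two-form $\omega$ on $Q$, such that
\[\bs^!(L_0)=\cR_\omega(\bt^!(L_1)).\]
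\end{definition*}

Every dual pair is a gauge correspondence \cite{BR,FM}. The analogous notion for Lie algebroids is Ginzburg's weak Morita equivalence \cite{Gi,CF}; see also \cite{GZ,Vi}. We prove a converse, stated in full in Section \ref{sec:main}:

\begin{maintheorem}
Let $k\geq-1$. Two Dirac manifolds of dimension at least $2k+2$ form a dual pair with $k$-connected fibres if and only if there is a gauge correspondence with $k$-connected fibres between them.
\end{maintheorem}

Here $(-1)$-connected means non-empty. For $k=-1$ and the trivial correspondence $Q=M$, $\omega=0$, this is the theorem of \cite{FM}, which is one ingredient of our proof. The paper is organized as follows.
\vspace*{0.2cm}

\noindent\underline{Section \ref{sec:conv}} fixes notation and states the results that we quote. Its items are cited with the symbol \S.
\vspace*{0.2cm}

\noindent\underline{Section \ref{sec:weak}} turns a gauge correspondence into a weak dual pair, without losing connectivity of the fibres.
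\vspace*{0.2cm}

\noindent\underline{Section \ref{sec:surgery}} contains the main construction. Given a foliated manifold with several submersions, it produces a Hausdorff transversal on which all of them keep $k$-connected fibres.
\vspace*{0.2cm}

\noindent\underline{Section \ref{sec:main}} proves the Main Theorem. In \cite{FM}, a weak dual pair is reduced to a dual pair only when a certain foliation is simple, and this can fail for the composition of two dual pairs. Our transversal needs no such hypothesis, so forming a dual pair with $k$-connected fibres is an equivalence relation in the stated dimensions.
\vspace*{0.2cm}

\noindent\underline{Section \ref{sec:minimal}} answers the second question.

\begin{theorem*}[Minimal realizations]
Let $c$ be the largest codimension of a leaf of a connected Dirac manifold $M$. Every realization has dimension at least $\dim M+c$, and there is one with connected fibres of dimension $\max(c,2)$. If $M$ is Poisson and $c\neq1$, there is a symplectic realization with connected fibres of dimension $c$.
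\end{theorem*}

The local version of this statement is classical \cite{We}. Globally, minimal realizations have been studied for regular Poisson manifolds and compact fibres, where they are obstructed \cite{DD}.
\vspace*{0.2cm}

\noindent\underline{Section \ref{sec:sharp}} shows that the exception $c=1$ is real, that the bound $2k+2$ is optimal for $k=0$, and that for infinitely many $k$ the conclusion of the Main Theorem fails in dimension $(8k+4)/5$. We do not determine the optimal bound for $k\geq1$.
\vspace*{0.2cm}

\noindent\underline{Section \ref{sec:further}} comments on the sources of the method, on Morita equivalence, and on the cases left open.

\section{Conventions and notation}\label{sec:conv}

\begin{enumerate}[\S 1. ]
\item Manifolds are smooth, second countable and of pure dimension. They are Hausdorff unless the contrary is allowed explicitly. A space is \emph{$k$-connected} if it is non-empty and every map to it from $S^i$, $0\leq i\leq k$, is null-homotopic.

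\item We use the notation of \cite{FM}. Thus $\cR_\omega(u+\xi)=u+\xi+\iota_u\omega$, the pullback of a Dirac structure is $f^!(L)$, and $\bs:(\Sigma,\Gr(\omega))\to(M,L)$ is \emph{forward} if
\[L_{\bs(p)}=\{\bs_*u+\xi\ |\ u\in T_p\Sigma,\ \iota_u\omega=\bs^*\xi\}\quad\text{for all }p\in\Sigma.\]
The two-form on a leaf sends $(u,u')$ to $\xi(u')$, where $u+\xi\in L$. We write $V=\ker\bs_*$, $W=\ker\bt_*$, $K=\ker\omega$, and $V^\omega$ for the $\omega$-orthogonal of $V$. A realization is \emph{strong} if $V\cap K=0$; such maps are called presymplectic realizations in \cite{FM}.

\item A \emph{weak dual pair} is a diagram (\ref{eq:pair}) of realizations such that $\omega(V,W)=0$ and
\[\cN:=V\cap K\cap W\]
has codimension $\dim M_0+\dim M_1$. Then $\cN$ is a foliation, and the diagram is a dual pair when $\cN=0$. Weak dual pairs are exactly the gauge correspondences for which $\cN$ has this codimension \cite[Lemma 2, Proposition 6]{FM}. By a dimension count, they are also the gauge correspondences for which the inclusion $V+\cR_\omega(W)\subset\bs^!(L_0)$ is an equality. These statements are local, so they apply to non-Hausdorff $\Sigma$ as well.

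\item Let $\bs:L\to M$ be the projection of a Dirac structure, and $\varphi_\epsilon$ the flow of a spray on $L$, so that $\varphi_\epsilon(ra)=r\varphi_{r\epsilon}(a)$. By the Main Theorem of \cite{FM}, some neighbourhood of the zero section carries a closed two-form for which $\bs$ and $\bt:=\bs\circ\varphi_1$ form a dual pair between $(M,L)$ and itself. If $N\subset M$ is transverse to the leaves and inherits a Poisson structure, then $\bs$ restricts on $\bt^{-1}(N)$ to a strong realization of a neighbourhood of $N$ \cite[Proposition 10, Lemma 5]{FM}.

\item Let $Q$ be possibly non-Hausdorff, $A\subset\R^m$ compact, and $g:A\to Q$ continuous. Then the graph $\Gamma$ of $g$ has a Hausdorff open neighbourhood in $Y=\R^m\times Q$. Indeed, $Y$ is locally Hausdorff, so the set $\overline{\Delta}\setminus\Delta$ of inseparable pairs is closed in $Y\times Y$. It misses the compact set $\Gamma\times\Gamma$, hence it misses $O\times O$ for some open $O\supset\Gamma$.

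\item A submersion $f:X\to M$ of manifolds is isomorphic to a projection $U\times N\to U$ near any compact subset of a fibre. Submersions are also Serre microfibrations; by \S 5, this remains true for non-Hausdorff $X$. Microfibrations are stable under base change, and a microfibration with $k$-connected fibres is a $(k+1)$-connected map \cite[Proposition 2.6]{GRW1}. In particular, if its base is $k$-connected, so is its total space.
\end{enumerate}

\section{From gauge correspondences to weak dual pairs}\label{sec:weak}

In this section we thicken a gauge correspondence by means of a self-dual pair.

\begin{proposition}[Thickening]\label{prop:thick}
If two Dirac manifolds admit a gauge correspondence with $k$-connected fibres, then they admit a possibly non-Hausdorff weak dual pair with $k$-connected fibres.
\end{proposition}
\begin{proof}
First we shrink the self-dual pair of $(M_0,L_0)$ from \S 4. Choose inside it an open, fibrewise star-shaped neighbourhood $O$ of the zero section, and put
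\[\Sigma_0:=\{a\ |\ \varphi_\epsilon(a)\in O\text{ for all }\epsilon\in[0,1]\}.\]
The open set $\varphi_1(\Sigma_0)$ is described in the same way, with $\epsilon\in[-1,0]$. Since $\varphi_\epsilon(ra)=r\varphi_{r\epsilon}(a)$, both sets are fibrewise star-shaped. Hence we obtain a self-dual pair $(\Sigma_0,\omega_0,\bs_0,\bt_0)$ in which both maps have contractible fibres.

Let $(Q,\omega,\bs,\bt)$ be the correspondence. On the fibre product $P$ of $\bt_0$ and $\bs$, define
\[\bs_P:=\bs_0\circ\pr_1,\qquad\bt_P:=\bt\circ\pr_2,\qquad\omega_P:=\pr_1^*\omega_0+\pr_2^*\omega.\]
Pulling back the two gauge relations gives $\bs_P^!(L_0)=\cR_{\omega_P}(\bt_P^!(L_1))$. By \S 3, every $u+\xi\in L_0$ lifts to some $w\in\ker\bt_{0*}$ with $\bs_{0*}w=u$ and $\iota_w\omega_0=\bs_0^*\xi$. Then $(w,0)$ lies in $\ker\bt_{P*}$, projects to $u$, and satisfies $\iota_{(w,0)}\omega_P=\bs_P^*\xi$. Thus $\bs_P^!(L_0)=V+\cR_{\omega_P}(W)$ on $P$, and $P$ is a weak dual pair.

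The maps $\bs_P^{-1}(x)\to\bs_0^{-1}(x)$ and $\bt_P^{-1}(y)\to\bt^{-1}(y)$ are base changes of $\bs$ and of $\bt_0$. Their bases and their fibres are $k$-connected, so \S 6 applies.
\end{proof}

\section{Transversals with connected fibres}\label{sec:surgery}

This section involves no Dirac geometry. Its aim is the following result.

\begin{theorem}[Transversals]\label{thm:trans}
Let $k\geq-1$, and let $P$ be a possibly non-Hausdorff manifold with a foliation $\cN$ of codimension $d$. Let $f_e:P\to M_e$ be finitely many submersions with $k$-connected fibres, such that
\[\cN\subset\ker f_{e*},\qquad d-\dim M_e\geq2k+2.\]
Then there are a Hausdorff $d$-manifold $\Sigma$ and a map $j:\Sigma\to P$ transverse to $\cN$, such that every $f_e\circ j$ is a submersion with $k$-connected fibres.
\end{theorem}

By a \emph{transversal} we mean a $d$-manifold $X$ with a map $X\to P$ transverse to $\cN$. It inherits submersions, again denoted by $f_e$, and a \emph{fibre} of $X$ is a fibre of any one of them. For $k=-1$, a countable disjoint union of small transverse balls proves the theorem, so we assume $k\geq0$.

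We will kill spheres in the fibres by attaching handles. This requires that the spheres can be moved to the boundary, and a handle attached for one submersion might destroy this property for another. The following convexity condition prevents that.

\begin{definition}
A smooth function $h$ on a transversal is {\bf admissible} at $p$ if, for each fibre $F$ through $p$, either $p$ is a regular point of $h|_F$, or the Hessian of $h|_F$ at $p$ is positive definite on a subspace of dimension $k+1$.

A {\bf stage} is a transversal $X$ with a function $h$, such that $\{h\leq0\}$ is compact and $h$ is admissible at all of its points. We write $X^\circ:=\{h<0\}$. An {\bf extension} of it is a stage $(X',h')$ with an open embedding $X^\circ\to X'^\circ$ over $P$.
\end{definition}

Admissibility is an open condition on the $2$-jet of $h$.

\begin{proposition}[Killing a family of spheres]\label{prop:kill}
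Let $(X,h)$ be a stage, $f:X\to M$ one of the submersions, $A\subset M$ compact, and $0\leq i\leq k$. Let $\sigma_x:S^i\to X^\circ\cap f^{-1}(x)$ depend continuously on $x\in A$. Then there is an extension $(X',h')$ such that each $\sigma_x$ is null-homotopic in $X'^\circ\cap f^{-1}(x)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:trans}, assuming Proposition \ref{prop:kill}]
Start with the empty stage. A small transverse ball with the function $|z|^2-\epsilon$ is a stage, and we can add it as a disjoint component. Countably many such steps make all the $f_e$ surjective.

For a given stage, $e$ and $i$, the maps $S^i\to X^\circ$ with image in a fibre of $f_e$ form a separable metrizable space. By \S 6, each such map has a neighbourhood whose elements are homotopic, within their fibres, to members of a single family as in Proposition \ref{prop:kill}. So countably many families represent all of them.

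By a diagonal enumeration, we obtain a sequence of extensions in which all the balls are added and all the families of all the stages are eventually killed. Let $\Sigma$ be the increasing union of the manifolds $X^\circ$. It is Hausdorff and second countable. Any sphere of dimension at most $k$ in one of its fibres lies in some $X^\circ$, and is therefore null-homotopic in that fibre.
\end{proof}

We now fix the data of Proposition \ref{prop:kill}, and put $n=\dim M$ and $q=d-n\geq2i+2$.

\subsection*{Pushing spheres to the boundary}

After shrinking $X$, the function $h$ is admissible everywhere and $\{h\leq\epsilon\}$ is compact for some $\epsilon>0$. Replace $h$ by a $C^2$-small perturbation of $h-\epsilon/2$, which gives an extension. We can choose it so that:
\begin{equation}\label{eq:finite}
\text{on each fibre of $f$, each level of $h$ contains finitely many critical points.}
\end{equation}
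Indeed, for $n+2$ distinct points, the conditions of lying in one fibre, being critical on it and having the same value define a submanifold of the multijet space of codimension $(n+1)^2+(n+2)q$. This exceeds $(n+2)d$, so a generic $h$ avoids it, by multijet transversality \cite[Theorem II.4.13]{GG}.

For a fibre $F$ of $f$, put $F^\circ=F\cap X^\circ$, and let $\partial F$ be the set of regular points of $h|_F$ at level $0$. Then $F^\circ\cup\partial F$ is a manifold with boundary.

\begin{lemma}\label{lem:push}
Every map $S^i\to F^\circ$ is homotopic in $F^\circ\cup\partial F$ to an embedding into $\partial F$.
\end{lemma}
\begin{proof}
Consider the upward gradient flow of $h|_F$, cut off away from $\{h\leq0\}$. If an orbit stays in $F^\circ$ forever, its limit set is connected and consists of critical points on one level. By (\ref{eq:finite}), the orbit converges.

At a critical point $p$, the time-one map has at least $k+1$ eigenvalues greater than $1$. By the centre-stable manifold theorem \cite[Theorem III.7]{Sh}, $p$ has an open neighbourhood such that the points whose forward iterates all remain in it lie on a $C^1$ submanifold of codimension at least $k+1$. Finitely many of these neighbourhoods cover the critical points in $\{h\leq0\}$. Hence the points that never reach level $0$ lie in a countable union of $C^1$ submanifolds of codimension greater than $i$.

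A generic smooth perturbation of the sphere misses this union, and then flows into $\partial F$. Since $\dim\partial F=q-1\geq2i+1$, a further perturbation makes it an embedding.
\end{proof}

\subsection*{Model handles}

On the open set where $h$ is regular along the fibres of $f$, fix a vector field $\zeta$ tangent to these fibres with $\dd h(\zeta)=1$.

\begin{definition}
A {\bf model handle} consists of:
\begin{enumerate}[i)]
\item a transversal $D\times\R^n\times\R^{q-i-1}$, with points $(z,u)$ and $u=(x,w)$, where $D$ is an open $(i+1)$-disc, $\R^n$ is a chart of $M$, and $f(z,x,w)=x$;
\item a collar $S^i\times(-\epsilon,\epsilon)\subset D$, whose complement is a closed disc, and whose coordinate $t$ increases towards that disc;
\item an open embedding of $S^i\times(-\epsilon,\epsilon)\times\R^{d-i-1}$ into $X$, over $P$, under which $h=t$ and $\zeta=\partial_t$.
\end{enumerate}
We write $S(u)\subset X$ for the sphere $S^i\times\{0\}\times\{u\}$.
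\end{definition}

\begin{lemma}\label{lem:model}
Every embedded $i$-sphere in $\partial F$ is the sphere $S(0)$ of a model handle.
\end{lemma}
\begin{proof}
Let $F$ lie over $x_0$, and let $P_0$ be the fibre of $P$ over $x_0$. The flow of $\zeta$ extends the sphere to a closed collar in $F$. As $P_0$ is $k$-connected, the map from this collar to $P_0$ extends to a map $\delta$ on a closed disc $\overline{D}\subset\R^{i+1}$.

From here on we may assume that $P$ is Hausdorff. Indeed, replace it by a Hausdorff neighbourhood of the graph of $\delta$ in $\R^{i+1}\times P$ (\S 5), with the foliation $T\R^{i+1}\times\cN$. A neighbourhood of the collar in $X$ lifts to this manifold, by smoothly extending the inclusion of the collar in $\R^{i+1}$.

Keeping $\delta$ fixed on a shorter collar, make it smooth and generic. The bundle $TP_0/\cN$ has rank $q$, so the non-injective linear maps $T\overline{D}\to TP_0/\cN$ have codimension $q-i>i+1$. By Thom transversality, $\delta_*$ is injective modulo $\cN$. Choose a trivialization of the bundle
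\[\nu:=\delta^*(TP_0/\cN)/T\overline{D},\]
which has rank $q-i-1$. Over the sphere, $\nu$ is the normal bundle in $\partial F$. Near the sphere, $f$ is a submersion on $\{h=0\}$, so there is a tubular neighbourhood $S^i\times\R^n\times\R^{q-i-1}$ in $\{h=0\}$ on which $f=x$ and which induces the chosen trivialization. The flow of $\zeta$ extends it to the embedding in iii). After a homotopy, the trivialization of $\nu$ agrees with the induced one along the whole collar.

It remains to extend the map to $P$ over the disc. Write $P$ as $U\times N$ near $\delta(\overline{D})$, as in \S 6. Using an exponential map of $N$ along $\delta$, express the $N$-component of the collar map as $\exp_{\delta(z)}c(z,x,w)$. Lift the trivialization of $\nu$ to linear maps $\lambda(z):\R^{q-i-1}\to T_{\delta(z)}N$, and set
\[(z,x,w)\longmapsto\Big(x,\ \exp_{\delta(z)}\big(\chi(z)c(z,x,w)+(1-\chi(z))\lambda(z)w\big)\Big),\]
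where $\chi$ is supported in the collar and equals $1$ on a shorter one. This map is transverse to $\cN$ along $u=0$. Shrinking and reparametrizing in $u$ gives the model handle.
\end{proof}

\subsection*{Thin handles}

Next we attach neighbourhoods of discs $D\times\{u_a\}$ which are thin in all normal directions, including those of $M$. The essential point is that the constant $R$ below does not depend on $\rho$.

\begin{lemma}\label{lem:thin}
Given finitely many model handles, there is $R>1$ such that the following holds for all small $\rho>0$. Choose finitely many points $u_a=(x_a,w_a)$, each in one of the models, with $|x_a|,|w_a|\leq1$, such that the tubes
\[T_a:=\bigcup_{|u-u_a|<R\rho}S(u)\]
are pairwise disjoint. Then there is an extension $(X',h')$ in which the spheres $S^i\times\{t\}\times\{u\}$, for $t<0$ and $|u-u_a|<\rho$, are null-homotopic in their fibres of $X'^\circ$.
\end{lemma}
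\begin{proof}
Shorten the collars, rescale $h$ and $\zeta$, and shrink $X$. We may then assume that $\epsilon=8$ in all models, that $X=\{h<8\}$ with $\{h\leq2\}$ compact, and that the regions $|u|\leq2$ are relatively compact in larger models on whose collars $h$ is admissible.

Give the models product metrics, Euclidean in $u$. Differentials and Hessians will be those of restrictions to a fibre $F$ of any of the $f_e$, with the induced metric. By compactness there are $C,\kappa>0$ such that, for $|u|\leq2$:
\begin{enumerate}[(a)]
\item the Hessians of $t$ and of the coordinates of $u$ have norm less than $C$;
\item where $|\dd t|\leq\kappa$, we have $\Hess t\geq\kappa$ on a subspace of dimension $k+1$.
\end{enumerate}
Since $\int^\infty\dd s/s$ diverges, there are $R\geq4$ and a smooth $\Theta:[0,\infty)\to(-\infty,0]$ with
\[0\leq\Theta'\leq C,\quad\Theta'=C\text{ on }[0,4],\quad s|\Theta''(s)|\leq\kappa/8,\quad\Theta=0\text{ on }[R^2-1,\infty).\]
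Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ for $t\leq-7$ and to $1$ for $t\geq-6$. Let $\mu(r,s)$ be a smooth regularized minimum: it lies between $\min(r,s)-1$ and $\min(r,s)$, it equals $\min(r,s)$ for $|r-s|\geq1$, and its partial derivatives $\mu_1,\mu_2$ are non-negative with sum $1$.

\emph{The manifold.} Glue the handles $H_a:=D\times\{|u-u_a|<R\rho\}$ to $X$ along their collars. These collars are disjoint, since they consist of flow lines of $\zeta$ through the disjoint tubes $T_a$. A sequence in a collar which converges in $H_a\setminus X$ has $h\to8$, so it has no limit in $X$. Hence the result is Hausdorff.

\emph{The function.} On $H_a$ put $y:=|u-u_a|^2$, and define
\[h_1:=h+\rho^2\chi(t)\Theta(y/\rho^2)\ \text{ on }X\cap H_a,\qquad h_2:=y/\rho^2-1\ \text{ on }H_a.\]
Extend $h_1$ by $h$ to the rest of $X$. Let $X'$ be the glued manifold with the closed sets $\{h_2\geq5\}\setminus X$ removed. Define $h'$ to be $\mu(h_1,h_2)$ where both functions are defined, and to be the one that is defined elsewhere.

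This function is smooth. Near the frontier of $H_a$ in $X$, either $t$ is close to $-8$ or $h_2$ is close to $R^2-1$, so $h'=h_1$. Near the frontier of $X$ in $X'$, we have $h_1>7$ and $h_2<5$, so $h'=h_2$. The set $\{h'\leq0\}$ is compact, because it lies in the union of $\{h\leq2\}$ and the compact parts of the handles where $h_2\leq1$ and $z\notin\{t<-6\}$. Finally, $h'\leq h$ and $h'\leq h_2$. So $X'^\circ$ contains $X^\circ$ and the discs $D\times\{u\}$ with $|u-u_a|<\rho$.

\emph{Admissibility.} Let $p$ be a critical point of $h'|_F$ with $h'(p)\leq0$. We may assume that $p\in H_a$, since $h_1=h$ near the other points of $X$. By (a),
\begin{equation}\label{eq:y}
|\dd y|^2\leq4y=O(\rho^2),\qquad\Hess y=2|\dd u|^2+O(\rho).
\end{equation}

Suppose first that $h'=h_1$ near $p$. By (\ref{eq:y}), the difference $\psi=h_1-h$ satisfies $|\dd\psi|=O(\rho)$ and
\[\Hess\psi=\chi\Theta'\Hess y+\chi\rho^{-2}\Theta''\,\dd y^2+O(\rho)\geq-\kappa/2-O(\rho).\]
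Thus $|\dd t|=O(\rho)$ at $p$, and (b) shows that $\Hess h'$ is positive definite on a subspace of dimension $k+1$.

Otherwise, either $p\notin X$ and $h'=h_2$ near $p$, or $h_2(p)\leq h_1(p)+1$. In the latter case $t\geq h_1\geq-2$ and $h_2\leq2$ at $p$, so $h_1=t+Cy+\text{const}$ near $p$. In both cases, for $\rho^{-2}\geq C$, we can write $h'=\beta(t,y)$ near $p$ with
\[0\leq\beta_t\leq1,\qquad\beta_y\geq C.\]
(For $p\notin X$, the function $\beta$ does not depend on $t$.) Let $E\subset T_pF$ be the kernel of the projection to $D$. Then $\dim E\geq(2k+2)-(i+1)\geq k+1$. On $E$ we have $\dd t=0$, and hence $\dd y=0$, because $p$ is critical. So the second derivatives of $\beta$ do not contribute, and for a unit vector $v\in E$,
\[\Hess h'(v,v)=\beta_t\Hess t(v,v)+\beta_y\Hess y(v,v)\geq-C+C(2-O(\rho))>0.\qedhere\]
\end{proof}

\subsection*{Placing the handles}

A thin handle acts only over a ball of radius $\rho$ in $M$. To cover $A$, we use many parallel copies of the model handles.

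\begin{proof}[Proof of Proposition \ref{prop:kill}]
For each $x_0\in A$, Lemmas \ref{lem:push} and \ref{lem:model} give a model handle such that $\sigma_{x_0}$ is homotopic in $F^\circ$ to $S^i\times\{t\}\times\{0\}$, for $t<0$. By \S 6, the homotopy can be carried to nearby fibres. After rescaling the chart, $\sigma_x$ is therefore homotopic in its fibre of $X^\circ$ to $S^i\times\{t\}\times\{(x,w)\}$, for all $x\in A$ with $|x|\leq1$ and all $w$. Choose finitely many such models whose unit balls cover $A$, and let $R$ be given by Lemma \ref{lem:thin}.

For small $\rho$, choose a maximal $\rho/2$-separated set in the closed unit ball of each chart, and call all these points $x_a$. Two of them are \emph{neighbours} if their balls of radius $R\rho$ meet in $M$. The transition maps are Lipschitz on compact sets, so each point has at most $N$ neighbours, with $N$ independent of $\rho$. Only tubes of neighbours can intersect.

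We claim that, for $\rho$ small, the following holds for every $a$: whatever $w_b$ with $|w_b|\leq1$ have been assigned to some neighbours of $x_a$, there is $w_a$ with $|w_a|\leq1$ such that $T_a$ misses their tubes. If not, take counterexamples with $\rho\to0$. Pass to a subsequence along which the number of neighbours and their models are constant, and all the points converge. In the limit we get a point $x$ and at most $N$ spheres of dimension $i$ in the fibre over $x$. Their intersections with
\[S^i\times\{0\}\times\{x\}\times\R^{q-i-1}\]
in the model of $a$ project to a null set in $\R^{q-i-1}$, because $i<q-i-1$. So some $S(x,w)$ with $|w|\leq1$ misses all of them. Disjoint compact sets have disjoint neighbourhoods, so $w_a=w$ works far along the sequence, a contradiction.

By the claim we can choose the $w_a$ one after another so that all tubes are disjoint, and apply Lemma \ref{lem:thin}. Each $x\in A$ is within $\rho/2$ of some $x_a$, and then $|(x,w_a)-u_a|<\rho$. Hence $\sigma_x$ is null-homotopic in its fibre of $X'^\circ$.
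\end{proof}

\section{On the existence of dual pairs}\label{sec:main}

We can now state and prove the full result.

\begin{maintheorem}
Let $k\geq-1$, and let $(M_0,L_0)$ and $(M_1,L_1)$ be Dirac manifolds of dimension at least $2k+2$. The following are equivalent:
\begin{enumerate}[i)]
\item they form a (Hausdorff) dual pair with $k$-connected fibres;
\item they form a possibly non-Hausdorff weak dual pair with $k$-connected fibres;
\item they admit a gauge correspondence with $k$-connected fibres.
\end{enumerate}
Moreover, given a weak dual pair as in ii), the dual pair in i) can be obtained from it by pullback along an immersion transverse to $V\cap K\cap W$.
\end{maintheorem}
\begin{proof}
By \S 3, i) implies iii), and by Proposition \ref{prop:thick}, iii) implies ii).

Let $(P,\omega,\bs,\bt)$ be as in ii). The foliation $\cN=V\cap K\cap W$ has codimension $d=\dim M_0+\dim M_1$, so Theorem \ref{thm:trans} applies to $\bs$ and $\bt$. It gives $j:\Sigma\to P$ such that $j_*$ identifies $T\Sigma$ with $TP/\cN$, and such that $\bs\circ j$ and $\bt\circ j$ have $k$-connected fibres. Pulling back the gauge relation shows that $(\Sigma,j^*\omega,\bs\circ j,\bt\circ j)$ is a gauge correspondence. Its three kernels are $V/\cN$, $K/\cN$ and $W/\cN$, which intersect trivially. By \S 3, it is a dual pair.
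\end{proof}

The composition of two dual pairs is in general only a weak dual pair, and it need not have a smooth reduction \cite[Section 5]{FM}. For this reason the equivalence relation used in \cite{ST} is defined by weak dual pairs. Nevertheless:

\begin{corollary}[Transitivity]\label{cor:equiv}
Forming a dual pair with $k$-connected fibres is an equivalence relation on Dirac manifolds of dimension at least $2k+2$. In particular, forming a dual pair is an equivalence relation on all Dirac manifolds.
\end{corollary}
\begin{proof}
Condition iii) is reflexive and symmetric. It is transitive as well: take the fibre product of two correspondences with the sum of their two-forms, and use \S 6 for the fibres.
\end{proof}

\section{Application: Realizations of minimal dimension}\label{sec:minimal}

In this section we glue local realizations into a non-Hausdorff one with connected fibres, and then apply Theorem \ref{thm:trans}. Let $c(x)$ be the codimension of the leaf through $x$.

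\begin{theorem}[Minimal realizations]\label{thm:min}
Let $(M,L)$ be a connected Dirac manifold, and let $c=\max c(x)$.
\begin{enumerate}[i)]
\item The fibres of any realization have dimension $q\geq c$. If the realization is strong, then $q-c$ is even.
\item For every $q\geq\max(c,2)$ there is a realization with connected fibres of dimension $q$. If $q-c$ is even, it can be chosen strong. If in addition $L$ is Poisson, it is then a symplectic realization.
\end{enumerate}
\end{theorem}

For $c=0$, the identity map is a realization with $q=0$. The next lemma is the Dirac version of Weinstein's local uniqueness theorem \cite{We}.

\begin{lemma}[Local uniqueness]\label{lem:unique}
Let $\bs:(X,\Gr(\omega))\to(M,L)$ be a realization with fibres of dimension $q$, and let $\bs(p)=x$. Then $q\geq c(x)$. If $\bs$ is strong, then $q-c(x)$ is even, and the germ of $(X,\omega,\bs)$ at $p$ is determined by $x$ and $q$, up to isomorphism over $M$.
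\end{lemma}
\begin{proof}
We begin with linear algebra at $p$. Let $S\subset T_xM$ be the tangent space of the leaf, and $S^\circ=L_x\cap T_x^*M$ its annihilator. For each $\xi\in S^\circ$ there is $v\in V$ with $\iota_v\omega=\bs^*\xi$, so $q\geq c(x)$.

If $\bs$ is strong, $\xi\mapsto v$ identifies $S^\circ$ with $V\cap V^\omega$. A complement $E$ of this space in $V$ is symplectic, so $q-c(x)$ is even and $T_pX=E\oplus E^\omega$. Choose a splitting $\lambda:T_xM\to E^\omega$ of $\bs_*$. It maps $S$ into $V^\omega$, so $\lambda^*\omega$ extends the leafwise form. Changing $\lambda$ by maps $T_xM\to S^\circ$ changes $\lambda^*\omega$ by an arbitrary two-form vanishing on $S$. We may thus assume that $\lambda^*\omega$ is an extension fixed in advance. Then $(T_pX,\omega,\bs_*)$, written as $E\oplus S^\circ\oplus T_xM$, depends only on $x$ and $q$.

Now let $(X',\omega',\bs',p')$ be a second strong realization with the same $x$ and $q$. Consider the closed form $\omega-\omega'$ on $X\times_MX'$. A tangent vector $(v,v')$ is in its kernel exactly when $\iota_v\omega=\bs^*\xi$ and $\iota_{v'}\omega'=\bs'^*\xi$ for some $\xi$. Since both maps are strong, $(v,v')\mapsto\bs_*v+\xi$ identifies this kernel with $L$. So the form has constant rank $2q$.

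The graph $\Lambda$ of a linear isomorphism between the two tangent models is isotropic of dimension $\dim M+q$, hence maximal isotropic. In the local symplectic quotient, choose a Lagrangian submanifold tangent to the image of $\Lambda$. Its preimage is isotropic and tangent to $\Lambda$ at $(p,p')$. It is therefore locally the graph of the required isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:min}]
A small submanifold $N$ through $x$, complementary to the leaf, inherits a Poisson structure. By \S 4, a neighbourhood of $x$ has a strong realization with fibres of dimension $c(x)$. By Lemma \ref{lem:unique}, the parity of $c(x)$ is locally constant, hence constant, and i) follows.

For ii), let $q'\in\{q,q-1\}$ have the parity of $c$, so that $q'\geq\max(c,1)$. Multiply the local realizations by symplectic vector spaces and take a countable disjoint union. This gives a strong realization $X\to M$ with fibres of dimension $q'$.

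Let $p\neq p'$ lie in one fibre of $X$. By Lemma \ref{lem:unique}, there is an isomorphism $\psi:O\to O'$ between disjoint neighbourhoods of $p$ and $p'$, where $O\cong U\times\R^{q'}$ over an open set $U\subset M$. Choose disjoint open balls $B_1,B_2\subset\R^{q'}$. Glue a new copy of $O$ to $X$, attaching $U\times B_1$ by the inclusion and $U\times B_2$ by $\psi$. Any two points of $O\cup O'$ in the same fibre are now joined within that fibre.

Countably many of the sets $O\times_MO'$ cover the complement of the diagonal in $X\times_MX$. Performing all the corresponding gluings yields a possibly non-Hausdorff strong realization $P'\to M$ with connected fibres. Apply Theorem \ref{thm:trans} to $P=P'\times\R^{q-q'}$, with $\cN=0$ and $k=0$. We get a local diffeomorphism $\Sigma\to P$, and the pullback of the two-form makes $\Sigma$ a realization with connected fibres. It is strong if $q=q'$. If moreover $L$ is Poisson, then $\bs_*K\subset L\cap TM=0$, so $K=K\cap V=0$.
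\end{proof}

\section{Sharpness}\label{sec:sharp}

In this section we test the hypotheses of the Main Theorem and of Theorem \ref{thm:min}.

\subsection*{Leaves of varying area}

For a closed, connected symplectic manifold $(S,\eta)$ of positive dimension, let $M_S=S\times\R$ be the Poisson manifold with leaves $(S\times\{t\},e^t\eta)$. Give $\R^{c-1}$ the zero Poisson structure.

\begin{proposition}\label{prop:area}
\begin{enumerate}[i)]
\item For $c\geq1$, no realization of $M_S\times\R^{c-1}$ has simply connected fibres of dimension $c$.
\item A realization of $M_S$ which admits a section has dimension at least $2\dim M_S$.
\item Let $S=\CP^2\times\CP^2$ and $[\eta]=a_1+\sqrt2\,a_2$, where $a_1,a_2$ are the standard integral generators. Then no realization of $M_S$ has connected one-dimensional fibres. However, there is a gauge correspondence with connected fibres between $M_S$ and $(\R,T^*\R)$.
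\end{enumerate}
\end{proposition}

By i), ``connected'' cannot be replaced by ``simply connected'' in Theorem \ref{thm:min}. By ii), the dimension obtained in \cite{FM} cannot be improved in general for realizations with a section. By iii), neither Theorem \ref{thm:min} nor the case $k=0$ of the Main Theorem holds with $1$ in place of $2$.

\begin{proof}
i) Suppose that the fibres have dimension $c$. Let $H_1=t\circ\bs,H_2,\dots,H_c$ be the pullbacks of the transverse coordinates. Then $V$ is spanned by vectors $v_l$ with $\iota_{v_l}\omega=\dd H_l$. So $V^\omega$ is the tangent bundle of the level sets of $H=(H_1,\dots,H_c)$, and $\omega$ restricts to $e^{H_1}\bs^*\eta$ on them. Hence
\[\omega=e^{H_1}\bs^*\eta+\textstyle\sum_l\dd H_l\wedge\theta_l\]
for some one-forms $\theta_l$. As $\omega$ is closed, $\dd\theta_1=\bs^*\eta$ on $Y=\{H=0\}$. If the fibres were simply connected, $H^2(S;\R)\to H^2(Y;\R)$ would be injective by \S 6, which is impossible.

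ii) Let $\sigma$ be a section. The integral of $(e^t\eta-\sigma^*\omega)^{\dim S/2}$ over $S\times\{t\}$ is a non-zero polynomial in $e^t$. So there is a point at which $e^t\eta-\sigma^*\omega$ is non-degenerate on $TS$. For $u\in TS$ at this point, choose $w\in V^\omega$ over $u$. Then $v=w-\sigma_*u$ lies in $V$, and
\[\omega(v,\sigma_*u')=(e^t\eta-\sigma^*\omega)(u,u')\qquad\text{for all }u'\in TS.\]
Thus the map $V\to T^*S$, $v\mapsto\sigma^*\iota_v\omega$, is onto. Its kernel contains a vector $v$ with $\iota_v\omega=\bs^*\dd t$. Hence $\dim V\geq\dim S+1$.

iii) Suppose that such a realization exists. The proof of i) gives a submersion $Y\to S$ with connected one-dimensional fibres, and a one-form $\theta$ with $\dd\theta=\bs^*\eta$ and $\theta(v_1)=-1$. Let $O\subset S$ be the open set over which the fibres are circles. By Stokes' theorem, their length with respect to $\theta$ is a constant $\ell_j$ on each component $O_j$ of $O$. So over $O_j$ we have a principal circle bundle, with connection $\theta/\ell_j$ and curvature $\eta/\ell_j$.

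Over the closed set $S\setminus O$ the fibres are intervals. Taking convex combinations of local sections along the flow of $v_1$, we obtain a section $\sigma$ near $S\setminus O$. Let $\chi$ be supported in its domain and equal to $1$ near $S\setminus O$. Then $\eta-\dd(\chi\sigma^*\theta)$ is a finite sum of forms $\eta_j$ with compact support in $O_j$. Each $\eta_j/\ell_j$ represents the Euler class relative to $\sigma$, so it is integral. The supports are disjoint, whereas in $H^*(S;\R)$ a product of two non-zero classes of degree two is non-zero. So at most one $[\eta_j]$ is non-zero, and $[\eta]$ is a multiple of an integral class, a contradiction.

For the correspondence, take $Q=S^5\times S^5\times\R$ with its projections to $M_S$ and $\R$. The pullback of $\eta$ to $S^5\times S^5$ has a primitive $\alpha$, and we put $\omega=\dd(e^t\alpha)$.
\end{proof}

\subsection*{Projective spaces}

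An open manifold of dimension $k+2$ can be $k$-connected without being contractible, so one might hope for the Main Theorem with $k+2$ in place of $2k+2$. This is false.

\begin{proposition}\label{prop:cp}
Let $r\geq4$ be a power of $2$, and put $m=2r-2$ and $k=5r/2-3$. Give $M_0=\CP^{m+1}$ and $M_1=\CP^m$ the Dirac structures $TM_0$ and $TM_1$. They admit a gauge correspondence with $k$-connected fibres, but no dual pair with $k$-connected fibres. Here $\dim M_1=(8k+4)/5$.
\end{proposition}
\begin{proof}
The correspondence is $(S^{2m+3}\times S^{2m+1})/S^1$ with $\omega=0$. Its fibres are $2m$-connected, and $k\leq2m$.

Suppose that $\Sigma$ is a dual pair with $k$-connected fibres. Then $\omega=0$ and $V\cong\bt^*TM_1$. We use cohomology with $\mathbb{F}_2$ coefficients. Let $x$ be the generator of $H^2(M_0)$. By \S 6, $\bs^*x$ is also the pullback of the generator of $H^2(M_1)$. Let $G=\mathbb{Z}/2$, let $\lambda$ be its sign representation, and write $H^*(BG)=\mathbb{F}_2[\tau]$. The bundle $V\oplus\R^2$ is the pullback of $\mathcal{O}(1)^{\oplus(m+1)}$. So the total Stiefel--Whitney class and the Euler class of $(V\oplus\R^2)\otimes\lambda$ over $\Sigma\times BG$ are the pullbacks of
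\[w:=(1+\tau^2+x)^{m+1},\qquad e:=(\tau^2+x)^{m+1}.\]
Note that $\Sq\,e=we$.

We now build a smooth model of the fibrewise join of $\Sigma$ with itself. Embed $\Sigma$ in $M_0\times\R^N$ over $M_0$, with a fibrewise tubular neighbourhood $\pi:\nu\to\Sigma$. Consider the open subset of $M_0\times\R^N\times\R^N\times\R$ given by
\[J:=\{(p,a,b,t)\ |\ (p,a)\in\nu\text{ if }t\leq1,\text{ and }(p,b)\in\nu\text{ if }t\geq-1\},\]
with the involution $(p,a,b,t)\mapsto(p,b,a,-t)$. Each fibre of $J\to M_0$ is homotopy equivalent to the join of two copies of a fibre of $\bs$, so it is $(2k+2)$-connected. By \S 6, the map $H^*(M_0\times BG)\to H_G^*(J)$ is bijective in degrees at most $2k+2$, and injective in degree $2k+3$.

The closed invariant submanifold $Z=\{t=0,\ \pi(p,a)=\pi(p,b)\}$ retracts equivariantly onto $\Sigma$, and its normal bundle is $(V\oplus\R)\otimes\lambda$. Its equivariant dual class has degree $2m+1$, so it comes from a class $\epsilon\in H^{2m+1}(M_0\times BG)$. Restriction to $Z$ gives $\bs^*(\tau\epsilon)=\bs^*e$. Thom's formula gives $\Sq\,\epsilon=(1+\tau)^{-1}w\epsilon$ in $H_G^*(J)$, and hence in $H^*(M_0\times BG)$ up to degree $2k+3=2m+1+r$. Therefore $\delta:=\tau\epsilon-e$ satisfies
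\[\bs^*\delta=0,\qquad\Sq^l\delta=w_l\,\delta\quad\text{for }l\leq r.\]

Modulo $\tau$, the class $\delta$ equals $x^{m+1}\neq0$. Let $x^s\tau^{2(m+1-s)}$ be its term with the least power of $x$. Then $\bs^*x^s=0$, so $2s>k+1\geq2r$ by \S 6. Thus $r<s\leq m+1<2r$. Comparing the coefficients of $x^s$ in the relations above gives
\[(1+\tau^2)^{m+1-s}\equiv(1+\tau^2)^{m+1}\pmod{\tau^{r+1}}.\]
So $(1+\tau^2)^s\equiv1$ modulo $\tau^{r+1}$. This forces $r$ to divide $s$, a contradiction.
\end{proof}

\section{Further remarks}\label{sec:further}

\subsection*{The origin of the method}

Fibrewise surgery below the middle dimension is a standard tool in the study of cobordism categories \cite{GRW2,Pe}. There one has a single submersion, and handles can be spread over open sets of the base. Here the handles must respect several submersions at once, which is why they are thin in every direction and why Lemma \ref{lem:thin} keeps $R$ independent of $\rho$. The logarithmic cut-off in that lemma is the device of Gromov and Lawson \cite{GL}, and admissibility is close to the $p$-convexity preserved by handle attachments in \cite{Sha}. The use of centre-stable manifolds in Lemma \ref{lem:push} is the usual argument for avoiding saddle points \cite{LSJR}. The equivariant diagonal class in Proposition \ref{prop:cp} is a fibrewise version of a class used by Haefliger \cite{Ha}.

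\subsection*{Morita equivalence}

A Morita equivalence of Poisson manifolds is a complete dual pair with simply connected fibres \cite{Xu}. It exists only between integrable manifolds, and in general one must allow it to be non-Hausdorff \cite{CF}. By the Main Theorem, Morita equivalent Poisson manifolds of dimension at least four always form a Hausdorff dual pair with simply connected fibres, although completeness may be lost. By Corollary \ref{cor:equiv}, the existence of such a pair is an equivalence relation on all Dirac manifolds of dimension at least four, whether integrable or not.

\subsection*{The remaining range}

For $k\geq1$ we do not know the least dimension in which the Main Theorem holds. It is at most $2k+2$, and for $k=7,17,37,\dots$ it exceeds $(8k+4)/5$. In particular, we have not decided whether the case $k=1$ needs any dimension hypothesis. Our method does not apply when one of the two manifolds has dimension at most three.

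\end{document}
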